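\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}

\title{Exact Representation by Equivariant ReLU Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which functions are computed exactly by ReLU networks that communicate only through sums. Every permutation invariant or equivariant continuous piecewise linear function of $n$ vectors is computed with $n$ rounds of sum pooling, and $n$ is optimal. The maximum of $n$ numbers needs exactly $n-1$ hidden equivariant layers, with no restriction on widths or weights. For an arbitrary permutation group, a piecewise linear function on a polytope is computed by an equivariant ReLU network as soon as it is a limit of such networks. We also prove that ReLU message passing with sum aggregation, on graphs of bounded order with bounded real labels, computes every piecewise linear function that is invariant under colour refinement.
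\end{abstract}

\maketitle

\section{Introduction}

We study ReLU networks whose layers commute with a group of permutations of the coordinates. Deep Sets \cite{Zaheer} and invariant graph networks \cite{Maron} are of this kind, and message passing networks \cite{Xu,Morris} are close relatives. The functions that these models can \emph{approximate} are well understood \cite{SegolLipman,AzizianLelarge}. For networks without symmetry, Arora, Basu, Mianjy and Mukherjee also described the functions that are computed \emph{exactly}: they are the continuous piecewise linear functions \cite{ABMM}. The depth and size required have been studied intensively, with the maximum of $n$ numbers as the main example \cite{HBDS,Ruess,Safran}.

In the symmetric setting there is an obstruction. Amir, Gortler, Avni, Ravina and Dym proved that, for $n\geq2$, a sum $\sum_i\varphi(x_i)$ with $\varphi$ piecewise linear never determines the multiset $\{x_1,\dots,x_n\}$ \cite{Amir}. Reshef and Dym extended this to sums over tuples \cite{ReshefDym}. Injective models for real inputs have therefore been built from other ingredients, such as powers \cite{Zaheer}, analytic activations \cite{Amir}, or sorting \cite{BHS,FSW}. Rosenbluth, T\"onshoff and Grohe compared sum and maximum aggregation in the sense of approximation \cite{RTG}.

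These results leave open whether repeated summation removes the obstruction, that is, whether the theorem of \cite{ABMM} has an equivariant counterpart. We show that it does, and that the number of summations needed grows linearly with the number of inputs.

\smallskip
Our results are the following.
\begin{itemize}
\item A network of polynomial size that sorts $n$ real numbers exactly, using only ReLUs and $n$ rounds of sum pooling.
\item A proof that $n-1$ rounds never separate multisets, and never compute the maximum or the median.
\item Exact representation of all invariant and equivariant piecewise linear functions of $n$ vectors in $n$ rounds.
\item A characterization of the functions computed by equivariant ReLU networks for an arbitrary permutation group.
\item The same characterization for message passing with sum aggregation, without global readout.
\end{itemize}

Section~\ref{sec:basics} fixes the model. In Section~\ref{sec:sort} we compute the maximum and the sorted list (Theorems~\ref{thm:max} and~\ref{thm:sort}). The matching lower bound (Theorem~\ref{thm:lower}) is proved in Section~\ref{sec:lower} by a sequence of generic perturbations, the first of which is the argument of \cite{Amir}. It shows that the maximum needs $n-1$ hidden equivariant layers, although $\lceil\log_2n\rceil$ layers suffice without symmetry.

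Section~\ref{sec:vectors} treats multisets of vectors (Theorem~\ref{thm:sets}), and Section~\ref{sec:groups} treats arbitrary groups (Theorem~\ref{thm:group}). In Section~\ref{sec:graphs} we turn to graphs (Theorem~\ref{thm:graphs}). There we do not determine the optimal number of rounds: for graphs with at most $n$ vertices we show that it lies between $n/2$ and $2n^2-1$. Two polyhedral lemmas are proved in the Appendix.

\medskip
\noindent
{\bf Notations and conventions.} A map is \emph{PL} if it is continuous and its domain is covered by finitely many closed polyhedra on each of which it is affine. We write $t^+=\max(t,0)$, and $\|\cdot\|$ is the $\ell_1$-norm. The coordinates of $x\in\RR^n$ in decreasing order are $x_{(1)}\geq\dots\geq x_{(n)}$. Throughout, $n\geq2$. Weights are arbitrary real numbers and may depend on $n$.

\section{Definitions and Basic Properties}
\label{sec:basics}

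A \emph{structure} is a finite set $\Omega$ with relations $R_1,\dots,R_p\subseteq\Omega\times\Omega$. We put $R_j(v)=\{u:(v,u)\in R_j\}$. An \emph{input} assigns a label $x_v\in\RR^d$ to each $v\in\Omega$.

\begin{definition}
A \emph{sum program} with $T$ rounds consists of PL maps $\varphi_1,\dots,\varphi_T,\rho$ between Euclidean spaces. The \emph{states} of $v\in\Omega$ are
$$
h_v^0=x_v,\qquad
h_v^t=\Big(h_v^{t-1},\ \Big(\sum_{u\in R_j(v)}\varphi_t(h_u^{t-1})\Big)_{j=1}^p\Big),
$$
and the \emph{output} at $v$ is $\rho(h_v^T)$.
\end{definition}

By \cite[Theorem~2.1]{ABMM}, every PL function on $\RR^m$ is computed by an ordinary ReLU network with at most $\lceil\log_2(m+1)\rceil$ hidden layers. The \emph{size} of a program is the total number of neurons in networks for $\varphi_1,\dots,\varphi_T,\rho$.

A \emph{pooling program} is a sum program on $\Omega=\{1,\dots,n\}$ with the single relation $\Omega\times\Omega$. The final state of $i$ is then $(x_i,s_1,\dots,s_T)$, where
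\begin{equation}
\label{eqn:pool}
s_t=\sum_{i=1}^n\varphi_t(x_i,s_1,\dots,s_{t-1}).
\end{equation}
When we say that a pooling program computes an \emph{invariant} function, we mean that the output is a PL function of $(s_1,\dots,s_T)$ alone.

Let a group $\Gamma$ act on $\Omega$. A \emph{$\Gamma$-network} with $k$ hidden layers is a composition of $k+1$ equivariant affine maps between spaces $(\RR^c)^\Omega$, with the coordinatewise ReLU between consecutive maps. The numbers $c$ of \emph{channels} are arbitrary. In an \emph{invariant} network the last affine map is instead an invariant map to a Euclidean space.

\begin{proposition}
\label{prop:networks}
Take as relations the orbits of $\Gamma$ on $\Omega\times\Omega$. Then $\Gamma$-networks and sum programs compute the same maps, and a network with $k$ hidden layers is a program with $k+1$ rounds. An invariant $S_n$-network with $k$ hidden layers is a pooling program with $k+1$ rounds and invariant output.
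\end{proposition}

\begin{proof}
The matrix of an equivariant linear map is constant on each $R_j$. An invariant bias is constant on the orbits in $\Omega$, and these correspond to the $R_j$ contained in the diagonal. So the value at $v$ of an equivariant affine map applied to $h$ is a fixed linear function of the sums $\sum_{u\in R_j(v)}(h_u,1)$. Each affine map thus costs one round. For $S_n$ these sums are linear in $(h_v,1)$ and $\sum_u(h_u,1)$, and an invariant map uses only the latter.

Conversely, summation over $R_j(v)$ is an equivariant linear map. Applying the same ordinary ReLU network at every element is a $\Gamma$-network.
\end{proof}

The next two lemmas are proved in the Appendix. Comparisons like the first are used in \cite{FSW}, and the second rests on McShane's extension formula \cite{McShane}.

\begin{lemma}
\label{lem:compare}
Let $a,b\geq0$ be PL functions on a polytope, or positively homogeneous PL functions on $\RR^m$. If $a$ vanishes wherever $b$ does, then $a\leq Kb$ for some constant $K$.
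\end{lemma}

\begin{lemma}
\label{lem:factor}
Let $D$ be a finite disjoint union of polyhedra, and let $f:D\to\RR$ and $F:D\to\RR^m$ be PL. Suppose that one of the following holds.
\begin{enumerate}
\item For some $K$ we have $|f(x)-f(y)|\leq K\|F(x)-F(y)\|$ for all $x,y\in D$.
\item The polyhedra are bounded, and $F(x)=F(y)$ implies $f(x)=f(y)$.
\end{enumerate}
Then $f=\rho\circ F$ for a PL function $\rho:\RR^m\to\RR$.
\end{lemma}

\section{Maximum and sorting from sums}
\label{sec:sort}

In this section and the next, $d=1$. The following recursion is of the same type as the winner-take-all networks with mutual inhibition in \cite{Lippmann,YenChang} and Michelot's algorithm \cite{Michelot}. For our purpose it matters that the divisors are fixed in advance.

\begin{theorem}
\label{thm:max}
The maximum of $n$ real numbers is computed by an invariant $S_n$-network with $n-1$ hidden layers of three channels each.
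\end{theorem}

\begin{proof}
Put $y^n=x$, and define
$$
\mu_k=\frac1k\sum_{i=1}^n y_i^k\quad(1\leq k\leq n),\qquad
y_i^{k-1}=(y_i^k-\mu_k)^+\quad(2\leq k\leq n).
$$
We claim that, for $k<n$, the nonnegative vector $y^k$ has at most $k$ nonzero entries. This holds for $k=n-1$, since not all $x_i$ exceed their mean. For $k<n$, if $k$ entries of $y^k$ exceeded $\mu_k$, then the sum of all entries would exceed $k\mu_k$. This proves the claim for $k-1$.

It follows that $\mu_k\leq\max y^k$ for all $k$, so $\max y^{k-1}=\max y^k-\mu_k$. Also $\max y^1=\mu_1$. Hence
$$
\max x=\mu_n+\mu_{n-1}+\dots+\mu_1 .
$$
One channel holds $y^k$. The other two hold the positive and negative parts of $\mu_n+\dots+\mu_{k+1}$.
\end{proof}

To sort, we compute the partial sums $S_a=x_{(1)}+\dots+x_{(a)}$ for $0\leq a\leq n$. In one round we can evaluate
$$
\Phi(\theta)=\sum_{i=1}^n(x_i-\theta)^+
$$
at any finite list of thresholds computed from earlier rounds. Part (1) of the next lemma is the standard formula of \cite{OgryczakTamir}. Part (2) is the step of the Eisner--Severance method in parametric optimization \cite{EisnerSeverance}.

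\begin{lemma}
\label{lem:probe}
\leavevmode
\begin{enumerate}
\item For $0<c<n$ we have $c\theta+\Phi(\theta)\geq S_c$, with equality if $x_{(c)}\geq\theta\geq x_{(c+1)}$.
\item If $b\geq a+2$ and $\theta=(S_b-S_a)/(b-a)$, then $c\theta+\Phi(\theta)=S_c$ for some $c$ with $a<c<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S_c-c\theta=\sum_{i\leq c}(x_{(i)}-\theta)\leq\Phi(\theta)$, with equality under the stated condition. In (2), $\theta$ is the mean of $x_{(a+1)},\dots,x_{(b)}$, so it lies between two consecutive members of this list.
\end{proof}

A network cannot test for which $c$ equality holds, because that test is discontinuous. We avoid the test by keeping upper bounds for all the $S_c$ and using all pairs of them.

\begin{theorem}
\label{thm:sort}
The map $x\mapsto(x_{(1)},\dots,x_{(n)})$ is computed on $\RR^n$ by a pooling program with $n$ rounds, rational weights, and size polynomial in $n$.
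\end{theorem}

\begin{proof}
The first round computes $S_n$. We set $U_0=0$ and $U_n=S_n$, and never change these two values. The second round evaluates $\Phi$ at $\theta=S_n/n$ and sets $U_c=c\theta+\Phi(\theta)$ for $0<c<n$. Each later round evaluates $\Phi$ at all thresholds
$$
\theta_{ab}=\frac{U_b-U_a}{b-a},\qquad 0\leq a<b\leq n,
$$
and then replaces each $U_c$ with $0<c<n$ by
\begin{equation}
\label{eqn:update}
\min\Big(U_c,\ \min_{a<b}\big(c\,\theta_{ab}+\Phi(\theta_{ab})\big)\Big).
\end{equation}

By Lemma~\ref{lem:probe}(1), $U_c\geq S_c$ at all times. Call $c$ \emph{exact} if $U_c=S_c$. An exact index remains exact. If some index is not yet exact, let $a$ and $b$ be the nearest exact indices on its two sides. By Lemma~\ref{lem:probe}(2), the next round makes an index strictly between $a$ and $b$ exact. Two indices are exact after the first round, so all $n+1$ are exact after round $n$. The output is $(U_c-U_{c-1})_{c=1}^n$.

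Each round uses $O(n^2)$ thresholds and $O(n^3)$ binary minima.
\end{proof}

\begin{remark}
\label{rmk:lists}
At the cost of a much larger width, the minima can be postponed. Replace $U_c$ by the list of all values $c\theta+\Phi(\theta)$ produced so far, and form the thresholds from all pairs of entries of two lists. The same proof shows that $S_c$ is the least entry of its list after $n$ rounds. All thresholds and entries are now linear in the pooled sums. Hence the vector of all entries is computed by an invariant $S_n$-network with $n-1$ hidden layers, where earlier values are carried along as $z=z^+-(-z)^+$. This vector is positively homogeneous in $x$ and determines the multiset of the $x_i$.
\end{remark}

\section{The number of rounds}
\label{sec:lower}

We now show that $n$ rounds are necessary. We keep a cluster of nearly equal inputs of which the program sees only the sum. Each round removes one input from the cluster.

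\begin{lemma}
\label{lem:cluster}
Consider a pooling program with at least $T$ rounds, where $1\leq T\leq n-1$, and let $\varepsilon_1,\dots,\varepsilon_{T-1}\in\{\pm1\}$. There are real numbers $a_1,\dots,a_{T-1},c$ with $\varepsilon_i(a_i-c)>0$, and $\eta>0$, such that $s_1,\dots,s_T$ are constant on
$$
X_T=\Big\{(a_1,\dots,a_{T-1},c+z_T,\dots,c+z_n):\ |z_i|<\eta,\ \sum_{i=T}^n z_i=0\Big\}.
$$
The set $X_T$ can be taken inside $J^n$ for any given open interval $J$.
\end{lemma}

\begin{proof}
For $T=1$, choose $(c-\eta,c+\eta)\subseteq J$ on which $\varphi_1$ is affine. Then $s_1=n\varphi_1(c)$ on $X_1$.

Suppose that $X_T$ has been found and $T<n-1$. Let $g$ be the value of $(s_1,\dots,s_T)$ on $X_T$. The function $\psi=\varphi_{T+1}(\,\cdot\,,g)$ of one variable has finitely many breakpoints. For $\tau>0$ put
$$
c'=c-\varepsilon_T\tau,\qquad a_T=c+\varepsilon_T(n-T)\tau .
$$
If $\tau$ is small, then $(a_1,\dots,a_T,c',\dots,c')\in X_T$ and $\varepsilon_i(a_i-c')>0$ for all $i\leq T$. Choose such a $\tau$ for which $c'$ is not a breakpoint of $\psi$.

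Define $X_{T+1}$ using $a_1,\dots,a_T,c'$ and a radius $\eta'$ so small that $X_{T+1}\subseteq X_T$ and $\psi$ is affine on $(c'-\eta',c'+\eta')$. On $X_{T+1}$ the first $T$ sums equal $g$. By \eqref{eqn:pool}, the next sum is the constant $\psi(a_1)+\dots+\psi(a_T)+(n-T)\psi(c')$.
\end{proof}

\begin{theorem}
\label{thm:lower}
Consider a pooling program with fewer than $n$ rounds, on inputs from an open interval.
\begin{enumerate}
\item Its pooled sums do not determine the multiset of inputs.
\item They do not determine $\sum_jw_jx_{(j)}$ unless $w_1=\dots=w_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to prove (2). By adding idle rounds we may assume that there are $T=n-1$ rounds. Choose $j$ with $w_j\neq w_{j+1}$, and apply Lemma~\ref{lem:cluster} with exactly $j-1$ of the $n-2$ signs positive. For small $t\geq0$ the pooled sums at $(a_1,\dots,a_{n-2},c+t,c-t)$ do not depend on $t$. The last two coordinates occupy positions $j$ and $j+1$ of the sorted list. So the weighted sum is a constant plus $(w_j-w_{j+1})t$.
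\end{proof}

\begin{corollary}
\label{cor:depth}
The least number of hidden layers of an invariant $S_n$-network that computes the maximum is $n-1$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:max}, Proposition~\ref{prop:networks} and Theorem~\ref{thm:lower}.
\end{proof}

\begin{corollary}
For $1\leq T<n$, some invariant function is computed by a pooling program with $T+1$ rounds and by none with $T$ rounds.
\end{corollary}

\begin{proof}
Otherwise the coordinates of $(s_1,\dots,s_{T+1})$ in the sorting program could be computed in parallel in $T$ rounds. The remaining $n-T-1$ rounds would then finish sorting after $n-1$ rounds in total.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:lower} uses only that $\varphi_t$ is piecewise affine in $x_i$ when the pooled sums are fixed. So the theorem also holds with step activations, and with arbitrary processing of the pooled sums between rounds.
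\end{remark}

\section{Multisets of vectors}
\label{sec:vectors}

Following \cite{BHS}, we sort several linear projections of the inputs.

\begin{lemma}
\label{lem:project}
Let $M=(d-1)\binom{2n}{2}+1$, and let $\ell_j(y)=\sum_{k=1}^d j^{k-1}y_k$ for $1\leq j\leq M$. Two multisets of at most $n$ points in $\RR^d$ are equal if their images under each $\ell_j$ are equal as multisets.
\end{lemma}

\begin{proof}
Two distinct points have the same image under at most $d-1$ of the $\ell_j$. So some $\ell_j$ is injective on the union of the two underlying sets.
\end{proof}

\begin{theorem}
\label{thm:sets}
Every $S_n$-invariant or $S_n$-equivariant PL map on $(\RR^d)^n$ is computed by a pooling program with $n$ rounds. Every invariant one is computed by an invariant $S_n$-network with at most
$$
n-1+\lceil\log_2(2nd+1)\rceil
$$
hidden layers.
\end{theorem}

\begin{proof}
We may treat each output channel separately. Let $F(x)$ consist of the sorted lists of $\ell_j(x_1),\dots,\ell_j(x_n)$ for $1\leq j\leq M$. By Theorem~\ref{thm:sort} it is computed in $n$ rounds. The functions
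$$
W(x,y)=\min_{\sigma\in S_n}\|x-\sigma y\|\qquad\text{and}\qquad\|F(x)-F(y)\|
$$
are PL and positively homogeneous, and they have the same zeros by Lemma~\ref{lem:project}. By Lemma~\ref{lem:compare}, each is at most a constant times the other.

An invariant PL function $f$ is Lipschitz, so $|f(x)-f(y)|$ is at most a constant times $W(x,y)$. Lemma~\ref{lem:factor}(1) gives $f=\rho\circ F$.

If $f=(f_1,\dots,f_n)$ is equivariant, apply the same argument to $f_1$, the map $(x_1,F(x))$, and the permutations that fix $1$. We obtain $f_1(x)=\rho(x_1,F(x))$. By equivariance, $f_i(x)=\rho(x_i,F(x))$ for every $i$.

For the bound on the depth, let $\widetilde F$ consist of the lists of Remark~\ref{rmk:lists} for all the $\ell_j$. It has the same fibres as $F$. Since $\widetilde F$ has finitely many linear pieces, the differences $\widetilde F(x)-\widetilde F(y)$ lie in finitely many linear subspaces of dimension at most $2nd$. A generic linear map $\pi$ to $\RR^{2nd}$ is injective on each of them. So $\pi\circ\widetilde F$ also has the same fibres as $F$, and as above $f=\rho\circ\pi\circ\widetilde F$. The map $\pi\circ\widetilde F$ takes $n-1$ hidden layers, and $\rho$ takes at most $\lceil\log_2(2nd+1)\rceil$ more.
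\end{proof}

In particular, $n$ rounds and polynomial size give a bi-Lipschitz embedding of the space of multisets. With fewer rounds there is not even an injective one.

\section{Arbitrary permutation groups}
\label{sec:groups}

On a general structure, a program cannot distinguish more than \emph{colour refinement} does. The colours of an element $v$ are $c_0(v)=x_v$ and
$$
c_{t+1}(v)=\big(c_t(v),\ (\text{the multiset of }c_t(u),\ u\in R_j(v))_{j=1}^p\big).
$$
Two elements, possibly of different structures with different inputs, are \emph{equivalent} if their colours agree for all $t$. By induction, the state $h_v^t$ of any program is a function of $c_t(v)$.

Suppose that both structures have at most $N$ elements. The partitions of their disjoint union by colours become finer with $t$, and they stop changing as soon as two consecutive ones agree. Hence equivalence is the same as equality of $c_{2N-1}$.

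Fix finitely many structures, each with $p$ relations and at most $N$ elements, and for each a polytope of allowed inputs. Let $D$ be the set of triples consisting of one of these structures, an element $v$, and an allowed input. It is a finite disjoint union of polytopes, and the state of $v$ in any program is a PL map on $D$.

\begin{definition}
A program computes a \emph{dictionary} if its outputs $\Theta_v\in\RR^m$ satisfy the following for every allowed input.
\begin{enumerate}
\item $\Theta_u=\Theta_v$ whenever $u\in R_j(v)$ for some $j$.
\item Every coordinate of $x_v$ occurs among the entries of $\Theta_v$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:dictionary}
Suppose that a dictionary is computed in $T$ rounds. Then every PL function $f$ on $D$ that is constant on equivalence classes is computed in $T+2N-1$ rounds.
\end{proposition}

\begin{proof}
A \emph{candidate} consists of one of the structures, an element of it, and a map $\alpha:\Omega\times\{1,\dots,d\}\to\{1,\dots,m\}$. There are finitely many candidates. Together with $\Theta\in\RR^m$, a candidate determines the input $x_{u,k}=\Theta_{\alpha(u,k)}$.

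We define recursively a program that has $\Theta$ as a parameter. Its states are $g_v^0=x_v$ and
$$
g_v^{t+1}=\Big(g_v^t,\ \Big(\sum_{u\in R_j(v)}\beta_t(g_u^t,\Theta)\Big)_{j=1}^p\Big).
$$
Once $\beta_0,\dots,\beta_{t-1}$ are defined, each candidate $\kappa$ has a state $P_\kappa(\Theta)$ at time $t$, which is a PL function of $\Theta$. Let $\beta_t(g,\Theta)$ have as coordinates the constant $1$ and the functions
\begin{equation}
\label{eqn:bump}
\big(\|P_\kappa(\Theta)-P_\lambda(\Theta)\|-\|g-P_\kappa(\Theta)\|\big)^+
\end{equation}
for all pairs of candidates $\kappa,\lambda$. This is a PL map of $(g,\Theta)$.

After computing the dictionary we run this program, each element $u$ using $\Theta_u$ as the parameter. All elements reachable from $v$ along the relations use the parameter $\Theta_v$, and their labels have coordinates among its entries. The other elements do not affect $g_v^t$. Hence $g_v^t=P_\kappa(\Theta_v)$ for some candidate $\kappa$.

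We claim that, for any two triples in $D$ with elements $v$ and $v'$, the equalities $\Theta_v=\Theta_{v'}$ and $g_v^t=g_{v'}^t$ imply $c_t(v)=c_t(v')$. This is clear for $t=0$. Assume it for $t$, and suppose that $\Theta_v=\Theta_{v'}=\Theta$ and $g_v^{t+1}=g_{v'}^{t+1}$. Fix $j$ and consider the signed measure
$$
\nu=\sum_{u\in R_j(v)}\delta_{g_u^t}-\sum_{u'\in R_j(v')}\delta_{g_{u'}^t}.
$$
It is supported on the points $P_\kappa(\Theta)$, and $\int\beta_t(g,\Theta)\,d\nu(g)=0$. In particular its total mass is zero.

If $\nu\neq0$, its support therefore has at least two points. Let $P_\kappa(\Theta)$ be one of them, and let $P_\lambda(\Theta)$ be a nearest other point of the support. The function \eqref{eqn:bump} is positive at $P_\kappa(\Theta)$ and vanishes on the rest of the support, so its integral is not zero. This contradiction shows that $\nu=0$.

Thus there is a bijection $R_j(v)\to R_j(v')$ that preserves $g^t$. All these elements have dictionary $\Theta$, so the bijection preserves $c_t$ by the inductive hypothesis. Since also $g_v^t=g_{v'}^t$, the claim follows for $t+1$.

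By the claim, $(\Theta_v,g_v^{2N-1})$ determines the equivalence class of $v$, and hence the value of $f$. Lemma~\ref{lem:factor}(2) supplies the output map.
\end{proof}

\begin{theorem}
\label{thm:group}
Let $\Gamma$ act on a set $\Omega$ with $N$ elements, and take its orbits on $\Omega\times\Omega$ as relations. Let $X\subset(\RR^d)^\Omega$ be a polytope and $f:X\to\RR^\Omega$ a PL map. The following are equivalent.
\begin{enumerate}
\item $f$ is computed by a $\Gamma$-network.
\item $f$ is a pointwise limit of $\Gamma$-networks.
\item $f_v(x)=f_{v'}(x')$ whenever $v$ with input $x$ is equivalent to $v'$ with input $x'$.
\end{enumerate}
In this case $f$ is computed by a sum program with $3N-1$ rounds.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Every $\Gamma$-network satisfies (3) by Proposition~\ref{prop:networks}, and (3) passes to limits.

Assume (3). The relations partition $\Omega\times\Omega$, so one round gives every element a sum over all of $\Omega$. By Theorem~\ref{thm:sort}, in $N$ rounds we can sort each of the $d$ coordinates of the labels. The sorted lists form a dictionary. Now apply Propositions~\ref{prop:dictionary} and~\ref{prop:networks}.
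\end{proof}

For example, let $S_n$ act on the set $\Omega$ of tuples from $\{1,\dots,n\}$ of length at most $k$. The $\Gamma$-networks are then the graph networks of order $k$ from \cite{Maron}, and invariant outputs are read at the empty tuple.

The program in Proposition~\ref{prop:dictionary} is very wide. If we allow more rounds, the equivalence classes can be separated in polynomial size.

\begin{proposition}
\label{prop:poly}
Suppose that all the structures have exactly $N$ elements, and that their relations either partition $\Omega\times\Omega$ or include it. There is a program with $(2N-1)(N+1)$ rounds, of size polynomial in $N$, $d$ and $p$, whose output in $\RR^{2Nd+1}$ determines the equivalence class.
\end{proposition}

\begin{proof}
Suppose that each element holds a vector $g_v$, of dimension at most $2Nd+1$, that determines $c_t(v)$. Initially $g_v=x_v$. For each functional $\ell$ from Lemma~\ref{lem:project}, sort the $N$ numbers $\ell(g_u)$, obtaining $\theta_{\ell,1},\dots,\theta_{\ell,N}$. This takes $N$ rounds. In one more round compute
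$$
|R_j(v)|\qquad\text{and}\qquad\sum_{u\in R_j(v)}\big(\ell(g_u)-\theta_{\ell,a}\big)^+
$$
for all $j,\ell,a$. Let $G_v$ consist of $g_v$, the thresholds, and these numbers.

Suppose that $G_v=G_{v'}$. Let $\nu$ be the difference of the counting measures of the numbers $\ell(g_u)$ over $R_j(v)$ and over $R_j(v')$. It has mass zero, and $\int(y-\theta)^+d\nu(y)=0$ for every $\theta$ in its support. If $\nu$ were not zero, this would fail at the second largest point of the support. So $\nu=0$ for all $\ell$ and $j$. By Lemma~\ref{lem:project} the multisets of the vectors $g_u$ agree, and so $G_v$ determines $c_{t+1}(v)$.

The differences $G_v-G_{v'}$ lie in finitely many linear subspaces of dimension at most $2Nd+1$. A generic linear image of $G_v$ in $\RR^{2Nd+1}$ therefore determines $G_v$, and we take it as the new $g_v$. We repeat this step $2N-1$ times.
\end{proof}

\section{Message passing}
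\label{sec:graphs}

We now take as structures all simple undirected graphs with at most $n$ vertices, with adjacency as the only relation and labels in $[0,1]^d$. Sum programs are then the message passing networks with sum aggregation and ReLU activations. The same network must work for all these graphs. A message does not depend on its recipient, and no global sum is available.

The substitute for a global sum is the following lemma. Recovering an average from finitely many local iterates is an idea from finite-time consensus \cite{SundaramHadjicostis}. Lemma~\ref{lem:factor} lets one PL map do this for all graphs at once.

\begin{lemma}
\label{lem:mean}
Suppose that a program gives each vertex $v$ a vector $y_v$. After $2n-2$ further rounds, each vertex can output the mean of $y$ over its connected component.
\end{lemma}

\begin{proof}
We may treat each coordinate of $y$ separately. Let $L$ be the Laplacian, so $(Ly)_v=\deg(v)\,y_v-\sum_{u\sim v}y_u$. One round gives $v$ its degree and the sum over its neighbours. Its state then determines $(Ly)_v$, which is a PL function on $D$. By Lemma~\ref{lem:factor}(2), $v$ can compute $(Ly)_v$. After $2n-2$ rounds it therefore holds
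$$
(L^ky)_v=\sum_\lambda(P_\lambda y)_v\,\lambda^k,\qquad 0\leq k\leq 2n-2,
$$
where the $P_\lambda$ are the orthogonal projections onto the eigenspaces of $L$, and $0^0=1$. The required mean is $(P_0y)_v$.

Two graphs with at most $n$ vertices have together at most $2n-1$ distinct Laplacian eigenvalues, because both have the eigenvalue $0$. By the Vandermonde determinant, two triples in $D$ that give the same $2n-1$ numbers have the same coefficient $(P_0y)_v$. Apply Lemma~\ref{lem:factor}(2) once more.
\end{proof}

\begin{theorem}
\label{thm:graphs}
A function on $D$ is computed by a sum program if and only if it is PL and constant on equivalence classes. In this case $2n^2-1$ rounds suffice.
\end{theorem}

\begin{proof}
We have seen that the conditions are necessary. For the converse we construct a dictionary.

For each $m=1,\dots,n$ and each coordinate of the labels, run the sorting program for $m$ inputs, with every pooled sum replaced by $m$ times the mean over the component. (For $m=1$ the sorting program is a single sum.) These runs proceed in parallel, and by Lemma~\ref{lem:mean} they take $n(2n-2)$ rounds.

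All outputs are functions of means, so they are constant on components. In a component with $m$ vertices, the runs with index $m$ return the sorted coordinates of its labels. Hence the outputs of all runs together form a dictionary. Proposition~\ref{prop:dictionary} gives $n(2n-2)+2n-1=2n^2-1$ rounds.
\end{proof}

In particular, on these inputs every message passing network that aggregates by maximum, mean or sorting, with PL messages and updates, agrees exactly with one that aggregates by sums. The number of rounds must grow with $n$, even for graphs of maximum degree two.

\begin{example}
Let $T\geq1$, and consider a program with $T$ rounds on the path with vertices $-T,\dots,T$ and labels $x_j=c+\varepsilon j$. We claim that for $0\leq t\leq T$ there are an open interval $J_t\subset[0,1]$ and an affine map $H_t$ with the following property: if all labels lie in $J_t$, then $h_j^t=H_t(x_j)$ for $|j|\leq T-t$.

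This is clear for $t=0$. Given $J_{t-1}$, choose a subinterval $J_t$ on which $\varphi_t\circ H_{t-1}$ is affine. Since $x_{j-1}+x_{j+1}=2x_j$, the sum received by $j$ is $2\varphi_t(H_{t-1}(x_j))$, which is affine in $x_j$. This proves the claim.

So for $c\in J_T$ and small $\varepsilon$, the output at vertex $0$ does not depend on $\varepsilon$. The largest label of a neighbour of $0$ is $c+|\varepsilon|$. Hence, for $n\geq3$, computing the maximum over the neighbours on all paths with at most $n$ vertices takes at least $n/2$ rounds.
\qed
\end{example}

\appendix

\section{Proofs of the lemmas in Section~\ref{sec:basics}}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
In the first case, cover the polytope by finitely many polytopes on which both $a$ and $b$ are affine. Choose $K$ such that $a\leq Kb$ at all their vertices. This is possible because $a$ vanishes at each vertex where $b$ does. The inequality extends by taking convex combinations.

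In the second case, apply the first case to the cube $[-1,1]^m$ and use homogeneity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Condition (2) implies condition (1). Indeed, apply Lemma~\ref{lem:compare} to $|f(x)-f(y)|$ and $\|F(x)-F(y)\|$ on each product of two of the polytopes.

Assume (1), with $K>0$, and define
$$
\rho(z)=\inf_{x\in D}\big(f(x)+K\|z-F(x)\|\big).
$$
For any $y\in D$, condition (1) and the triangle inequality give
$$
f(y)-K\|z-F(y)\|\ \leq\ \rho(z)\ \leq\ f(y)+K\|z-F(y)\|.
$$
So $\rho$ is finite and $\rho(F(y))=f(y)$.

Cover $D$ by finitely many nonempty polyhedra $Q$ on which $f$ and $F$ are affine, and let $\rho_Q$ be the same infimum taken over $x\in Q$. It is the value of a feasible linear program that is bounded below, so the infimum is attained. Its epigraph is therefore the projection of the polyhedron
$$
\{(x,z,r):\ x\in Q,\ r\geq f(x)+K\|z-F(x)\|\}.
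$$
Thus $\rho_Q$ is a finite convex function with polyhedral epigraph, and so it is PL. Hence $\rho=\min_Q\rho_Q$ is PL.
\end{proof}

\end{document}
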